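\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\I{\mathrm{i}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\cB{\mathcal{B}}
\def\cP{\mathcal{P}}
\def\cM{\mathcal{M}}
\def\wE{\bm{\mathcal{E}}}
\def\wB{\bm{\mathcal{B}}}
\def\wP{\bm{\mathcal{P}}}
\def\wM{\bm{\mathcal{M}}}
\def\vB{\mathbf{B}}
\def\vE{\mathbf{E}}
\def\vk{\mathbf{k}}
\def\vq{\mathbf{q}}
\def\vv{\mathbf{v}}
\def\vg{\mathbf{g}}
\def\va{\mathbf{a}}
\def\hz{\hat{\mathbf{z}}}
\def\hvt{\hat{\mathbf{t}}}
\def\veps{\bm{\epsilon}}
\def\vsig{\bm{\sigma}}
\def\vPi{\bm{\Pi}}
\def\up{{\uparrow}}
\def\dn{{\downarrow}}

\begin{document}
\title{Compton cross section in Bandos-Lechner-Sorokin-Townsend nonlinear electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compton scattering in the Bandos-Lechner-Sorokin-Townsend electrodynamics has so far been studied through the kinematics of a free electron. We derive its complete tree-level cross section in a uniform magnetic field, for an electron initially in the ground state. The result is exact in the field strength and in both parameters of the theory, covers all directions and polarizations, and extends to any stable, subluminal, CP-invariant Lagrangian $\cL(S,P)$. The known wavelength shift is recovered in the weak-field limit as the center of a comb of Landau lines, whose positions and strengths we determine. The amplitude contains a photon-exchange term that kinematics does not reveal. In this term the parameters of the theory are multiplied by the ratio of the photon frequency to the cyclotron frequency, which is about $10^4$ for optical light in a field of one tesla. We give closed formulas for scattering perpendicular to the field, in which the ModMax and Born-Infeld constants can be separated.
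\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
In Maxwell electrodynamics a magnetic field has no effect on light passing through it. This ceases to be true once the field equations are nonlinear, whether the nonlinearity comes from vacuum polarization \cite{HE} or is postulated classically, as by Born and Infeld \cite{BI}. Optical processes in a magnetic background are therefore natural probes of nonlinear electrodynamics.

Bandos, Lechner, Sorokin and Townsend (BLST) found a duality-invariant theory with two parameters, a dimensionless constant $\gamma$ and a tension $T$ \cite{Bandos2020,Bandos2021}. It reduces to Born-Infeld electrodynamics at $\gamma=0$ and to the conformal ModMax theory as $T\to\infty$.

The Compton wavelength shift in a magnetic background was calculated by Neves \emph{et al.} for a general Lagrangian \cite{Neves2021}, by Lechner \emph{et al.} for ModMax theory \cite{Lechner}, and by Shi and Wang for BLST theory \cite{ShiWang}. The last work is our starting point. It allows the photon to change its polarization mode, and predicts two Compton peaks for scattering in the plane perpendicular to the field. All three studies insert modified dispersion relations into the conservation laws for a free electron. This method says nothing about the heights or widths of the peaks. It also leaves out the Landau quantization of the electron and the interaction of photons with one another. A recent quantization of nonlinear electrodynamics in a magnetic background \cite{Neves2026} likewise keeps only the quadratic photon Lagrangian.

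Both omitted effects are known in other settings. Compton scattering between Landau levels is well developed in quantum electrodynamics (QED) \cite{Herold,MelroseParle,Daugherty,Mushtukov,Kiuru}, also with photon dispersion \cite{Chistyakov}. A magnetic background induces a three-photon vertex \cite{BB,Adler}, through which a wave can scatter off the field of a charge. This mechanism is the transition scattering of Ginzburg and Tsytovich \cite{GT}, and a general diagrammatic framework for such vertices was given by Melrose \cite{Melrose}. Ahmadiniaz \emph{et al.} evaluated the effect for a static nucleus at the lowest order of the Heisenberg-Euler Lagrangian \cite{Ahmadiniaz}.

In this article we combine these ingredients and evaluate the whole tree-level process, with relativistic recoil and without expanding in the nonlinearity. Our main result is the cross section \eqref{eq:main}, with the line positions \eqref{eq:line} and the amplitude \eqref{eq:Y}. To our knowledge it is new for BLST electrodynamics and for its ModMax and Born-Infeld limits. It contains the wavelength formula of Ref.~\cite{ShiWang} as a limit. It also shows that the shift is not the leading effect of the nonlinearity when the photon frequency lies well above the cyclotron frequency and does not exceed the electron mass.

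The article is organized as follows. In Section \ref{sec:field} we expand a general Lagrangian to third order and solve for the field generated by two plane waves. We locate the Compton lines in Section \ref{sec:lines}. In Section \ref{sec:cross} we derive the cross section and take its Thomson and weak-field limits. Section \ref{sec:BLST} applies the results to BLST electrodynamics and discusses their range of validity, and Section \ref{sec:con} concludes. In Appendix \ref{app} we show that a condition assumed separately in Ref.~\cite{ShiWang} follows from positivity of the wave energy.

We use the metric $(+,-,-,-)$ and Heaviside-Lorentz units with $\hbar$ and the speed of light equal to one. The background is $B\hz$ with $B>0$. The electron has mass $m$ and charge $-e$, is minimally coupled, and has cyclotron frequency $\omega_c=eB/m$. For any vector, $\perp$ denotes the part orthogonal to $\hz$, and $V_\pm=V_x\pm\I V_y$. Products of light-face four-vectors are Minkowskian. A prime marks the final state.

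\section{Field equations and three-photon interaction}\label{sec:field}
Let $\cL(S,P)$ be a function of $S=(\vE^2-\vB^2)/2$ and $P=\vE\cdot\vB$ that is even in $P$. For a perturbation $(\wE,\wB)$ of the background,
\begin{equation}
S=-\frac{B^2}{2}-B\cB_z+\frac{\wE^2-\wB^2}{2},\qquad P=B\cE_z+\wE\cdot\wB .
\end{equation}
Up to a constant and a total derivative, the Taylor expansion of the Lagrangian is
\begin{subequations}\label{eq:L}
\begin{align}
\frac{\cL}{\cL_S}&=\frac12\left(\wE^2-\wB^2+\kappa_1\cE_z^2+\kappa_2\cB_z^2\right)+\frac{C}{B}+\cdots,\\
C&=\kappa_1\cE_z\,\wE_\perp\cdot\wB_\perp+\frac{\kappa_2}{2}\cB_z\left(\wB_\perp^2-\wE_\perp^2\right)
+\frac{\kappa_3}{2}\cB_z\cE_z^2+\frac{\kappa_4}{6}\cB_z^3 .
\end{align}
\end{subequations}
Subscripts on $\cL$ denote derivatives evaluated on the background, and
\begin{equation}\label{eq:kappa}
\kappa_1=\frac{B^2\cL_{PP}}{\cL_S},\quad
\kappa_2=\frac{B^2\cL_{SS}}{\cL_S},\quad
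\kappa_3=2\kappa_1-\kappa_2-\frac{B^4\cL_{SPP}}{\cL_S},\quad
\kappa_4=3\kappa_2-\frac{B^4\cL_{SSS}}{\cL_S}.
\end{equation}
We assume $\cL_S>0$, $\kappa_1\geqslant0$ and $0\leqslant\kappa_2<1$, so that waves have positive energy and are not superluminal. Vertices with four or more photons cannot occur in a tree diagram with two external photons and one electron line. Hence \eqref{eq:L} is all that we need.

\subsection{Plane waves}
The quadratic part of \eqref{eq:L} describes a uniaxial medium. Its two modes \cite{Neves2021,ShiWang} obey
\begin{equation}
\omega^2=k_z^2+\frac{\vk_\perp^2}{N_i^2},\qquad N_1^2=1+\kappa_1,\qquad N_2^2=\frac{1}{1-\kappa_2}.
\end{equation}
As in Ref.~\cite{ShiWang}, we call them type 1 and type 2. A detector selects the direction $\hat{\mathbf r}$ of the ray, which in general differs from that of $\vk$, so we label photons by $\omega$ and $\hat{\mathbf r}$. The group velocity $\vv=\partial\omega/\partial\vk$ satisfies $N_i^2\vv_\perp^2+v_z^2=1$. It follows that
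\begin{equation}\label{eq:ray}
\vv=\frac{\hat{\mathbf r}}{\sqrt{N_i^2\hat{\mathbf r}_\perp^2+\hat r_z^2}},\qquad
\vk=\omega\left(N_i^2\vv_\perp+v_z\hz\right),\qquad
\d^3k=N_i^4v^3\omega^2\,\d\omega\,\d\Omega,
\end{equation}
where $v=|\vv|$ and $\d\Omega$ is the solid angle of rays.

In the temporal gauge the wave equations are solved by the real polarization vectors
\begin{equation}\label{eq:pol}
\veps_1=|\vv_\perp|\hz-v_z\hat{\vk}_\perp,\qquad \veps_2=\hz\times\hat{\vk}_\perp .
\end{equation}
Both satisfy $\veps_\perp^2+N_1^2\epsilon_z^2=1$. The mean electric and magnetic energies are equal, so the potential $\veps\,\e^{-\I k\cdot x}/\sqrt{2\omega\cL_S}+\text{c.c.}$ carries energy $\omega$ per unit volume. This fixes the normalization of one photon.

\subsection{Beat field}
The absorbed and emitted photons are represented by $\veps\,\e^{-\I k\cdot x}$ and $\veps'\e^{\I k'\cdot x}$. Their field amplitudes are $\I(\wE,\wB)$ and $-\I(\wE',\wB')$, where from now on $\wE=\omega\veps$ and $\wB=\vk\times\veps$, and similarly with primes. Through the cubic term they induce a polarization $\wP/B$ and a magnetization $\wM/B$ with four-momentum $q=k-k'=(q_0,\vq)$. The vectors $\wP$ and $\wM$ are the parts of $\partial C/\partial\wE$ and $\partial C/\partial\wB$ bilinear in the two waves:
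\begin{subequations}\label{eq:PM}
\begin{align}
\wP_\perp&=\kappa_1(\cE_z\wB'_\perp+\cE'_z\wB_\perp)-\kappa_2(\cB_z\wE'_\perp+\cB'_z\wE_\perp),\\
\cP_z&=\kappa_1(\wE_\perp\cdot\wB'_\perp+\wE'_\perp\cdot\wB_\perp)+\kappa_3(\cE_z\cB'_z+\cE'_z\cB_z),\\
\wM_\perp&=\kappa_1(\cE_z\wE'_\perp+\cE'_z\wE_\perp)+\kappa_2(\cB_z\wB'_\perp+\cB'_z\wB_\perp),\\
\cM_z&=\kappa_2(\wB_\perp\cdot\wB'_\perp-\wE_\perp\cdot\wE'_\perp)+\kappa_3\cE_z\cE'_z+\kappa_4\cB_z\cB'_z .
\end{align}
\end{subequations}
The corresponding bound current is $-\I J^\mu/B$, where
\begin{equation}
J^\mu=\left(\vq\cdot\wP,\;q_0\wP-\vq\times\wM\right),\qquad q\cdot J=0 .
\end{equation}

This current drives a beat field $\mathcal A^\mu\e^{-\I q\cdot x}$. To find it we use the two vectors that diagonalize the photon propagator in a magnetic field \cite{Batalin},
\begin{equation}
\eta_1^\mu=(q_z,\,q_0\hz),\qquad \eta_2^\mu=(0,\,\hz\times\vq).
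\end{equation}
They are orthogonal to each other and to $q$. The $z$ components of the electric and magnetic fields of $\mathcal A$ are $-\I\eta_1\cdot\mathcal A$ and $-\I\eta_2\cdot\mathcal A$. In the Lorenz gauge the field equation therefore reads
\begin{equation}
q^2\mathcal A^\mu-\sum_{i=1,2}\kappa_i\eta_i^\mu\,(\eta_i\cdot\mathcal A)=\frac{\I}{B}J^\mu .
\end{equation}
Contracting with $\eta_i$ determines $\eta_i\cdot\mathcal A$, and substituting back gives
\begin{equation}\label{eq:X}
\mathcal A^\mu=\frac{\I}{B}X^\mu,\qquad
X^\mu=\frac{1}{q^2}\left[J^\mu+\sum_{i=1,2}\frac{\kappa_i\,(\eta_i\cdot J)}{q^2-\kappa_i\eta_i^2}\,\eta_i^\mu\right].
\end{equation}
Note that $X^\mu$ is real and $q\cdot X=0$. For a static beat field,
\begin{equation}\label{eq:X0}
X^0=-\frac{\vq\cdot\wP}{\vq_\perp^2+N_1^2q_z^2}\qquad(q_0=0).
\end{equation}

\section{Positions of Compton lines}\label{sec:lines}
In a magnetic field, an electron at rest is one in the lowest Landau level with $p_z=0$. It has energy $m$ and spin opposite to the field. Let a photon of type $i$ scatter off it into a photon of type $j$, with both ray directions given. The velocities $\vv$ and $\vv'$ are then fixed by \eqref{eq:ray}. If the electron ends in level $n$, conservation of energy and of momentum along the field requires
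\begin{equation}\label{eq:cons}
m+\omega=E'+\omega',\qquad E'=\sqrt{m^2+q_z^2+2neB},\qquad q_z=\omega v_z-\omega'v_z' .
\end{equation}
Since $|v_z'|\leqslant1$, the sum $E'+\omega'$ increases strictly and without bound as a function of $\omega'$. At $\omega'=0$ it is smaller than $m+\omega$ precisely when
\begin{equation}
R_n\equiv2m\omega+\omega^2(1-v_z^2)-2neB>0 .
\end{equation}
Thus there is exactly one line for each $n$ with $R_n>0$, and there are no others.

Squaring \eqref{eq:cons} gives $(1-v_z'^2)\omega'^2-2Q\omega'+R_n=0$, with $Q=m+\omega(1-v_zv_z')$. The physical root has $Q-(1-v_z'^2)\omega'=E'-v_z'q_z>0$, which selects
\begin{equation}\label{eq:line}
\omega'_n=\frac{R_n}{Q+\sqrt{Q^2-(1-v_z'^2)R_n}},\qquad
\lambda'_n=\frac{2\pi}{\omega'_n\sqrt{N_j^4\vv_\perp'^2+v_z'^2}} .
\end{equation}
The frequency has the form familiar from QED \cite{Daugherty}, with the direction cosines replaced by $v_z$ and $v_z'$.

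In the configuration of Ref.~\cite{ShiWang} both rays are perpendicular to the field, and
\begin{equation}\label{eq:comb}
\omega'_n=\omega+m-\sqrt{m^2+2neB}.
\end{equation}
These frequencies depend neither on the Lagrangian nor on the photon types. In this configuration the nonlinearity affects the frequency spectrum only through the strengths of the lines, which we now calculate.

\section{Cross section}\label{sec:cross}
\subsection{General formula}
The sum of tree diagrams equals the amplitude for the electron to scatter in the classical field made of the two waves and their beat field, taken at first order in each wave.

We use the two-component form of the Dirac equation \cite{FGM,Brown}. With $\Pi_\mu=\I\partial_\mu+eA_\mu$, the chiral components satisfy $m\psi_R=(\Pi^0+\vsig\cdot\vPi)\psi_L$ and $K\psi_L=0$, where
\begin{equation}
K=(\Pi^0-\vsig\cdot\vPi)(\Pi^0+\vsig\cdot\vPi)-m^2=\Pi^2-m^2-e\,\vsig\cdot(\vB+\I\vE).
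\end{equation}
Below, $\Pi_\mu$ and $K_0$ refer to the background alone. Adding a wave $a^\mu\e^{-\I k\cdot x}$ changes $K$ at first order by $-eU[a,k]$, with
\begin{equation}\label{eq:U}
U[a,k]=\e^{-\I k\cdot x}\left[-a\cdot(2\Pi+k)+\vsig\cdot\vg(a,k)\right],\qquad
\vg(a,k)=\I\vk\times\va-k^0\va+a^0\vk .
\end{equation}
Write $K^{-1}=K_0^{-1}+K_0^{-1}\mathcal TK_0^{-1}$ and abbreviate $U=U[\epsilon,k]$, $U'=U[\epsilon',-k']$. The part of $\mathcal T$ bilinear in the two waves is
\begin{equation}\label{eq:T}
\mathcal T=e^2\left(2\veps\cdot\veps'\,\e^{-\I q\cdot x}+U'K_0^{-1}U+UK_0^{-1}U'+\frac{\I}{eB}U[X,q]\right).
\end{equation}
The first three terms make up the two usual Compton diagrams. The last term describes the exchange of a photon between the electron and the cubic vertex.

The $\psi_L\psi_R^\dagger$ block of the electron propagator is $\I mK^{-1}$. Amputating it gives the amplitude $\psi_R'^\dagger\mathcal T\psi_L/(m\cL_S)$, where $1/\cL_S$ comes from the photon normalization. The $\psi_R\psi_R^\dagger$ block is $\I(\Pi^0+\vsig\cdot\vPi)K^{-1}$. Its residue shows that the sum of $\psi_R'\psi_R'^\dagger$ over final states is $E'+\vsig\cdot\vPi$, restricted to the final level.

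To evaluate the matrix elements, introduce $b=\Pi_-/\sqrt{2eB}$, which satisfies $[b,b^\dagger]=1$. Then
\begin{equation}
K_0=(\Pi^0)^2-\Pi_z^2-m^2-eB\left(2b^\dagger b+1+\sigma_z\right).
\end{equation}
Level $n$ is spanned by $|n-1,\up\rangle$ and $|n,\dn\rangle$, the former being absent for $n=0$. The initial state is $\psi_L=\sqrt m\,|0,\dn\rangle$. On the final level, $E'+\vsig\cdot\vPi$ is the matrix
\begin{equation}
H_n=\begin{pmatrix}E'+q_z&\sqrt{2neB}\\ \sqrt{2neB}&E'-q_z\end{pmatrix}.
\end{equation}

The operator $\e^{\I\vk_\perp\cdot\mathbf x}$ shifts $b$ by $\zeta=k_-/\sqrt{2eB}$. It therefore factorizes as $D(\vk)G(\vk)$, where $D(\vk)=\exp(\zeta b^\dagger-\zeta^*b)$ and the unitary operator $G(\vk)$ acts only on the guiding center. In terms of Laguerre polynomials,
\begin{equation}
D_{nl}(\vk)=\sqrt{\frac{l!}{n!}}\;\zeta^{n-l}\,\e^{-|\zeta|^2/2}L_l^{n-l}(|\zeta|^2)\quad(n\geqslant l),\qquad
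D_{ln}(\vk)=D_{nl}(-\vk)^* ,
\end{equation}
and elements with a negative index are zero. The multiplication law of displacement operators implies
\begin{equation}
G(-\vk')G(\vk)=\e^{-\I\varphi}G(\vq),\qquad G(\vk)G(-\vk')=\e^{\I\varphi}G(\vq),\qquad
\varphi=\frac{\hz\cdot\vk\times\vk'}{2eB}.
\end{equation}
All terms of \eqref{eq:T} thus share the factor $G(\vq)$. By unitarity it drops out of the sum over final guiding centers.

Let $p=(E,0,0,p_z)$ be the energy and longitudinal momentum entering a vertex. Using $2\va\cdot\vPi_\perp=\sqrt{2eB}\,(a_+b+a_-b^\dagger)$, we find that \eqref{eq:U} maps level $l$ to level $n$ by the matrix
\begin{subequations}\label{eq:Unl}
\begin{align}
U_{nl}(p)&=\begin{pmatrix}\Lambda_{n-1,l-1}+g_zD_{n-1,l-1}&g_-D_{n-1,l}\\ g_+D_{n,l-1}&\Lambda_{nl}-g_zD_{nl}\end{pmatrix},\\
\Lambda_{nl}&=-a\cdot(2p+k)\,D_{nl}+\sqrt{2eB}\left(a_+\sqrt l\,D_{n,l-1}+a_-\sqrt{l+1}\,D_{n,l+1}\right).
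\end{align}
\end{subequations}
Now set $p=(m,0,0,0)$, $k_\parallel=(\omega,0,0,k_z)$ and $\chi=(0,1)^{\mathsf T}$. The component of $\mathcal T|0,\dn\rangle$ in level $n$ is $2e^2Y_n$, where
\begin{align}\label{eq:Y}
Y_n={}&\veps\cdot\veps'\,D_{n0}(\vq)\,\chi+\frac{\I}{2eB}\,U[X,q]_{n0}(p)\,\chi\nonumber\\
&+\frac12\sum_{l=0}^\infty\left[
\frac{\e^{-\I\varphi}\,U'_{nl}(p+k_\parallel)\,U_{l0}(p)}{k_\parallel^2+2m\omega-2leB}
+\frac{\e^{\I\varphi}\,U_{nl}(p-k'_\parallel)\,U'_{l0}(p)}{k_\parallel'^2-2m\omega'-2leB}\right]\chi .
\end{align}
The series converges absolutely, because $|D_{nl}|\leqslant1$ and $|D_{l0}|\leqslant|\zeta|^l/\sqrt{l!}$. We exclude the zeros of the denominators in \eqref{eq:X} and \eqref{eq:Y}. Where an intermediate particle becomes real, as at a cyclotron resonance, its width must be supplied.

The squared amplitude summed over final electron states is $4e^4Y_n^\dagger H_nY_n/(m\cL_S^2)$, and the incident flux is $v$. The golden rule gives
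\begin{equation}
\d\sigma_n=\frac1v\,\frac{\d^3k'}{(2\pi)^3}\,\frac{2\pi\delta(E'+\omega'-m-\omega)}{16\,\omega\omega'mE'}\,
\frac{4e^4}{m\cL_S^2}\,Y_n^\dagger H_nY_n .
\end{equation}
We insert \eqref{eq:ray} and integrate over $\omega'$, using $\partial(E'+\omega')/\partial\omega'=1-v_z'q_z/E'$. The cross section of the $n$th line in the channel $i\to j$ is
\begin{equation}\label{eq:main}
\frac{\d\sigma_{ij,n}}{\d\Omega}=r^2\,\frac{N_j^4v'^3}{v}\,\frac{\omega'_n}{\omega}\,
\frac{Y_n^\dagger H_nY_n}{E'-v_z'q_z},\qquad r=\frac{e^2}{4\pi m\cL_S}.
\end{equation}
No expansion in $\kappa_1,\dots,\kappa_4$, in $eB/m^2$ or in $\omega/m$ has been made.

\subsection{Thomson limit}
Suppose that $|\vk|^2,|\vk'|^2\ll eB\ll m^2$, and consider the line $n=0$, for which $\omega'\approx\omega$. The series in \eqref{eq:Y} is dominated by $l=1$. Its two numerators are $2eB\epsilon'_+\epsilon_-$ and $2eB\epsilon_+\epsilon'_-$, and its denominators are $2m(\pm\omega-\omega_c)$. The exchange vertex reduces to $-2mX^0$, with $X^0$ given by \eqref{eq:X0}. Hence the only component of $Y_0$ is
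\begin{equation}\label{eq:Thomson}
Y_0\approx\epsilon_z\epsilon_z'+\frac{\omega^2\,\veps_\perp\cdot\veps'_\perp+\I\omega\omega_c\,\hz\cdot\veps\times\veps'}{\omega^2-\omega_c^2}
+\frac{\I}{\omega_c}\,\frac{\vq\cdot\wP}{\vq_\perp^2+N_1^2q_z^2}.
\end{equation}

This formula provides two checks. The first two terms are the magnetic Thomson amplitude \cite{Canuto}. For the quartic Heisenberg-Euler Lagrangian, $\kappa_1:\kappa_2:\kappa_3=14:8:20$, and $\wP$ reproduces the magnetoelectric coupling in Eq.~(5) of Ref.~\cite{Ahmadiniaz}. Since $\wP$ is of order $\kappa\omega^2$, the last term is of order $\kappa\omega/\omega_c$, whereas the modified dispersion relations produce relative changes of order $\kappa$.

\subsection{Weak-field limit}\label{subsec:weak}
To connect with earlier work, we let $eB$ become small at fixed $\omega$, directions and couplings $\kappa$. Define
\begin{equation}
\Phi(\omega')=(m+\omega-\omega')^2-m^2-\vq^2 .
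\end{equation}
The equation $\Phi=0$ is the free-electron condition, Eq.~(24) of Ref.~\cite{ShiWang}. We assume $\Phi(0)=2m\omega+k^2>0$. As $\Phi$ is concave and $\Phi(\omega)\leqslant0$, it has a single positive zero, which is the physical solution found there. We assume $\vq_\perp\neq0$ at this zero.

In \eqref{eq:T}, move all plane-wave factors to the left. The first propagator then becomes $(2m\omega+k^2-\delta)^{-1}$, with $\delta=2\vk\cdot\vPi_\perp+\vPi_\perp^2+eB\sigma_z$, and the crossed one is similar. On any fixed oscillator state $\delta^L$ has norm $O((eB)^{L/2})$. The geometric expansion in $\delta$ is therefore asymptotic, provided the denominators in \eqref{eq:Y} stay larger in modulus than some fixed power of $eB$. Keeping the leading order of each term, we get $\mathcal T|0,\dn\rangle\approx2e^2\e^{-\I q\cdot x}|0\rangle\bar Y$, where
\begin{align}\label{eq:Ybar}
\bar Y=\frac12\bigg\{&2\veps\cdot\veps'
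+\frac{[\veps'\cdot(2\vk-\vk')-\vsig\cdot\vg'][\veps\cdot\vk+\vsig\cdot\vg]}{2m\omega+k^2}\nonumber\\
&+\frac{[\veps\cdot(\vk-2\vk')+\vsig\cdot\vg][\veps'\cdot\vk'+\vsig\cdot\vg']}{2m\omega'-k'^2}
+\frac{\I}{eB}\left[\vsig\cdot\vg(X,q)-2mX^0\right]\bigg\}\chi ,
\end{align}
with $\vg=\vg(\epsilon,k)$ and $\vg'=\vg(\epsilon',k')$.

Projection on level $n$ produces the Poisson weight $|D_{n0}(\vq)|^2=\e^{-x}x^n/n!$, with $x=\vq_\perp^2/(2eB)$. By \eqref{eq:cons}, $2eB(n-x)=\Phi(\omega_n')$, and the number of lines per unit frequency is $(E'-v_z'q_z)/(eB)$. Stirling's formula then turns \eqref{eq:main} into the line-averaged spectrum
\begin{equation}\label{eq:profile}
\frac{\d\sigma_{ij}}{\d\Omega\,\d\omega'}\approx r^2\,\frac{N_j^4v'^3}{v}\,\frac{\omega'}{\omega}\;
\bar Y^\dagger(E'+\vsig\cdot\vq)\bar Y\;
\frac{\exp\left[-\Phi^2/(4eB\vq_\perp^2)\right]}{\sqrt{\pi eB\vq_\perp^2}} .
\end{equation}
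Each Compton peak is thus a Gaussian envelope of Landau lines, centered at the wavelength found in Ref.~\cite{ShiWang}. Its standard deviation is
\begin{equation}\label{eq:width}
\delta\omega'=\frac{\sqrt{2eB}\,|\vq_\perp|}{|\d\Phi/\d\omega'|},
\end{equation}
which reflects the zero-point motion of the electron. The area of the peak is obtained by replacing the last factor of \eqref{eq:profile} with $2/|\d\Phi/\d\omega'|$.

\section{Applications to BLST electrodynamics}\label{sec:BLST}
\subsection{Couplings}
The BLST Lagrangian is \cite{Bandos2021}
\begin{equation}
\cL=T-\sqrt{T^2-2T\left(S\cosh\gamma+\sqrt{S^2+P^2}\,\sinh\gamma\right)-P^2},\qquad T>0,\quad\gamma\geqslant0 .
\end{equation}
For $S<0$ it has the expansion
\begin{equation}
\cL=T-\rho+\frac{P^2}{2\rho}\left(1-\frac{T\sinh\gamma}{S}\right)+O(P^4),\qquad \rho=\sqrt{T^2-2T\e^{-\gamma}S}.
\end{equation}
Let $\xi=B^2/(\e^\gamma T)$, the quantity called $\tilde{\vB}^2$ in Ref.~\cite{ShiWang}. Differentiating at $S=-B^2/2$, we find from \eqref{eq:kappa}
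\begin{equation}\label{eq:kBLST}
\kappa_1=\e^{2\gamma}(1+\xi)-1,\quad
\kappa_2=\frac{\xi}{1+\xi},\quad
\kappa_3=\e^{2\gamma}\xi,\quad
\kappa_4=\frac{3\xi}{(1+\xi)^2},\quad
\cL_S=\frac1{N_1}.
\end{equation}
Together with \eqref{eq:main}, these values give the BLST cross section for arbitrary $\gamma$ and $T$. In particular $r=N_1r_e$, where $r_e=e^2/(4\pi m)$.

We now specialize to rays perpendicular to the field. Take $\vk$ along the $x$ axis, and let $\theta$ be the angle from $\vk$ to $\vk'$, measured counterclockwise about $\hz$. Put $\hvt=\hz\times\hat\vk$ and $\hvt'=\hz\times\hat\vk'$. The polarization vector is $\hz/N_1$ for type 1 and $\hvt$ for type 2. The reflection $z\to-z$ preserves the background and all momenta. Type 1 is odd under it and type 2 is even.

\subsection{Unshifted line}
For $n=0$ the electron returns to its initial level and $\omega'=\omega$. The reflection forbids a change of type, so $\sigma_{12,0}=\sigma_{21,0}=0$. For the other two channels, set $y=N_i^2\omega^2/(2eB)$, so that $\varphi=y\sin\theta$ and $D_{00}(\vq)=\e^{-y(1-\cos\theta)}$. We restore the factors $1/N_1$ of type 1 at the end.

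In terms of the coherent state $|\zeta\rangle=D(\vk)|0\rangle$, the absorption vertex gives
\begin{equation}
U|0,\dn\rangle=
\begin{cases}
\omega|\zeta,\dn\rangle-k_-|\zeta,\up\rangle,& i=1,\\[2pt]
\hat t_-\left(\sqrt{2eB}\,b^\dagger|\zeta,\dn\rangle-\omega|\zeta,\up\rangle\right),& i=2.
\end{cases}
\end{equation}
Likewise, $\langle0,\dn|U'$ equals $-\omega\langle\zeta',\dn|-k'_+\langle\zeta',\up|$ for type 1, and $\hat t'_+(\sqrt{2eB}\,\langle\zeta',\dn|b+\omega\langle\zeta',\up|)$ for type 2. Since $\zeta'^*\zeta=y\e^{\I\theta}$, level $l\geqslant i-1$ contributes
\begin{equation}
\chi^\dagger U'_{0l}U_{l0}\chi=(2leB-\omega^2)\,\frac{y^{l-i+1}}{(l-i+1)!}\,\e^{-y+\I l\theta}.
\end{equation}
The crossed term follows from $\theta\to-\theta$. We divide by the denominators and use
\begin{equation}
\frac{2leB-\omega^2}{\omega^2\pm2m\omega-2leB}=-1\pm\frac{2m\omega}{\omega^2\pm2m\omega-2leB}.
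\end{equation}
The terms $-1$ sum to exponentials that cancel the first term of \eqref{eq:Y}. What remains is
\begin{equation}
F_i=\sum_\pm\sum_{l\geqslant i-1}\frac{y^{l-i+1}}{(l-i+1)!}\,
\frac{\pm m\omega\,\e^{-y\pm\I(l\theta-y\sin\theta)}}{\omega^2\pm2m\omega-2leB}.
\end{equation}

In the exchange term, \eqref{eq:Unl} shows that the orbital and spin couplings to $\mathbf X$ are $\pm\I(\vq\times\mathbf X)_zD_{00}$. They cancel and leave $-2mX^0D_{00}$. From \eqref{eq:PM} we have $\wP=-\kappa_i\omega|\vk|(\hvt+\hvt')$. Moreover $\vq\cdot(\hvt+\hvt')=-2|\vk|\sin\theta$, so \eqref{eq:X0} gives $X^0=-\kappa_i\omega\cot(\theta/2)$. Therefore
\begin{subequations}\label{eq:elastic}
\begin{align}
\frac{\d\sigma_{11,0}}{\d\Omega}&=r_e^2\left|F_1+\I\left[\e^{2\gamma}(1+\xi)-1\right]\frac{\omega}{\omega_c}\cot\frac\theta2\;\e^{-y(1-\cos\theta)}\right|^2,\\
\frac{\d\sigma_{22,0}}{\d\Omega}&=r_e^2\,\e^{2\gamma}(1+\xi)^2\left|F_2+\I\,\frac{\xi}{1+\xi}\,\frac{\omega}{\omega_c}\cot\frac\theta2\;\e^{-y(1-\cos\theta)}\right|^2 .
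\end{align}
\end{subequations}
These expressions are exact at tree level.

The exchange terms can be checked without the cubic vertex. Let $a_i=1-N_i^{-2}$. By Eq.~(12) of Ref.~\cite{ShiWang}, a weak transverse electric field shifts the photon frequency by $a_i\vk\cdot\vE\times\hz/B$. The Coulomb field of the electron has the matrix element $-\I e\vq/(\cL_S\vq^2)$ between the two photon states, so the shift has the matrix element $\I ea_i\cot(\theta/2)/(2\cL_SB)$. In units of the Thomson element $e^2/(2m\omega\cL_S)$ this is $\I a_i(\omega/\omega_c)\cot(\theta/2)$. It agrees with our normalized amplitudes, since $a_1=\kappa_1/N_1^2$ and $a_2=\kappa_2$.

For $\omega_c\ll\omega\ll\sqrt{eB}$ we have $F_1\approx1$ and $F_2\approx\cos\theta$. The exchange terms are then out of phase with the Thomson terms by $\pi/2$. To first order in $\gamma$ and $\xi$, and away from $\cos\theta=0$, they change the relative phase of the two amplitudes by
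\begin{equation}\label{eq:phase}
\Delta\phi=\frac{\omega}{\omega_c}\cot\frac\theta2\left(2\gamma+\xi-\frac{\xi}{\cos\theta}\right)
=\frac{\omega}{\omega_c}\left(2\gamma\cot\frac\theta2-\xi\tan\theta\right).
\end{equation}
Light polarized obliquely to the field therefore gains ellipticity in the collision itself. The two parameters are distinguished by their angular dependence. In the same regime the relative splitting of wavelengths is $\gamma$ \cite{ShiWang}, without the factor $\omega/\omega_c$. For $\omega=1$~eV and $B=1$~T this factor is $8.6\times10^3$.

\subsection{Compton peaks}
We next evaluate the areas of the peaks in the weak-field limit, for $\gamma,\xi\ll1$. We keep $\gamma$ and $\xi$ only where they are divided by $eB$. Thus $\kappa_1=2\gamma+\xi$, $\kappa_2=\kappa_3=\xi$, $\kappa_4=3\xi$ and $X^\mu=J^\mu/q^2$. With $c=\cos\theta$, $s=\sin\theta$ and $h=1-c$, the kinematics is the ordinary one,
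\begin{equation}\label{eq:kin}
mq_0=\omega\omega'h,\qquad q^2=-2mq_0,\qquad \vq^2=q_0(2m+q_0).
\end{equation}

The final spinors are $\psi_R'=(E'+m+\vsig\cdot\vq)\chi'/\sqrt{2(E'+m)}$, where $\chi'$ describes the spin in the rest frame. By reflection symmetry, this spin flips if and only if the photon changes type. The component of $(E'+m+\vsig\cdot\vq)\bar Y$ with the forbidden spin therefore vanishes, which determines one component of $\bar Y$ in terms of the other. Let $Z_{ij}$ be the lower component of $\bar Y$ for $i=j$ and the upper one for $i\neq j$. Using $|\d\Phi/\d\omega'|=2m\omega/\omega'$, we obtain
\begin{equation}\label{eq:area}
\frac{\d\sigma_{ij}}{\d\Omega}=r_e^2\left(\frac{\omega'}{\omega}\right)^2I_{ij},\qquad I_{ij}=\frac{2m}{2m+q_0}\,|Z_{ij}|^2 .
\end{equation}

The first three terms of \eqref{eq:Ybar} are evaluated with the type 1 matrices
\begin{equation}
\vsig\cdot\vg=\omega\begin{pmatrix}-1&-1\\1&1\end{pmatrix},\qquad
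\vsig\cdot\vg'=\omega'\begin{pmatrix}-1&-\e^{-\I\theta}\\ \e^{\I\theta}&1\end{pmatrix}.
\end{equation}
For type 2 these matrices are multiplied by $-\I$, and one also needs $\hvt\cdot\vk'=\omega's$ and $\hvt'\cdot\vk=-\omega s$. The exchange term contributes to $Z_{ij}$ the amount
\begin{equation}
\frac1{2eB}\left[\frac{\I\,\vq\cdot\wP}{q_0}-\frac{(\vq\times\wP)_z+(2m+q_0)\cM_z}{2m}\right]\quad(i=j),\qquad
\frac{\I q_-J_z}{4mq_0\,eB}\quad(i\neq j).
\end{equation}
The sources \eqref{eq:PM} in the four channels are
\begin{equation}
\begin{array}{c|cc}
i\to j&\wP/(\omega\omega')&\wM/(\omega\omega')\\ \hline
1\to1&-\kappa_1(\hvt+\hvt')&(\kappa_3+\kappa_2c)\hz\\
2\to2&-\kappa_2(\hvt+\hvt')&(\kappa_4-\kappa_2c)\hz\\
1\to2&(\kappa_3-\kappa_1c)\hz&\kappa_1\hvt'-\kappa_2\hvt\\
2\to1&(\kappa_3-\kappa_1c)\hz&\kappa_1\hvt-\kappa_2\hvt'
\end{array}
\end{equation}
With $(\vq\times\hvt)_z=\omega-\omega'c$ and $(\vq\times\hvt')_z=\omega c-\omega'$, we arrive at
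\begin{subequations}\label{eq:Z}
\begin{align}
Z_{11}&=1+\frac{hq_0+\I(\omega+\omega')s}{4m}
+\frac{1}{2eB}\left[\I(2\gamma+\xi)m(\omega+\omega')\frac sh+\omega\omega'(1+c)\left(\frac{\gamma q_0}{m}-\xi\right)\right],\\
Z_{22}&=c-\frac{hq_0-\I(\omega+\omega')s}{4m}
+\frac{\xi}{2eB}\left[\I m(\omega+\omega')\frac sh-\omega\omega'\left(3-c+\frac{hq_0}{m}\right)\right],\\
Z_{12}&=\frac{q_0s+\I(\omega+\omega')h}{4m}
+\frac{\I q_-}{2eB}\left[\xi\omega+\gamma\,\frac{\omega'(1+c)-2\omega c}{h}\right],\\
Z_{21}&=-\e^{-\I\theta}\,\frac{q_0s+\I(\omega+\omega')h}{4m}
-\frac{\I q_-}{2eB}\left[\xi\omega'+\gamma\,\frac{\omega(1+c)-2\omega'c}{h}\right].
\end{align}
\end{subequations}
Squaring with the help of \eqref{eq:kin}, and dropping terms quadratic in $\gamma$ and $\xi$, we find
\begin{subequations}\label{eq:KN}
\begin{align}
I_{11}&=\frac{(\omega+\omega')^2}{4\omega\omega'}\left(1+\frac{4\gamma\,\omega\omega'}{eB}\cos^2\frac\theta2\right),\\
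I_{22}&=\frac{q_0^2}{4\omega\omega'}+\cos^2\theta+\frac{\xi\,\vq^2}{eB}\sin^2\frac\theta2,\\
I_{12}&=\frac{q_0^2}{4\omega\omega'}+\frac{q_0}{2eB}\left\{\xi\omega h+\gamma\left[\omega'(1+c)-2\omega c\right]\right\},\\
I_{21}&=\frac{q_0^2}{4\omega\omega'}-\frac{q_0}{2eB}\left\{\xi\omega'h+\gamma\left[\omega(1+c)-2\omega'c\right]\right\}.
\end{align}
\end{subequations}
At $\gamma=\xi=0$ this is the Klein-Nishina formula for linear polarizations \cite{KN}. The parameter $\xi$ cancels from $I_{11}$, and $\gamma$ is absent from $I_{22}$. At this order the two type-preserving peaks thus measure the ModMax and Born-Infeld constants separately.

We can also decide when the double peak of Ref.~\cite{ShiWang} is visible. For incident type 1, the second peak is weaker than the first by the factor $(\omega-\omega')^2/(\omega+\omega')^2$ at zeroth order, so it fades in the Thomson limit. In the opposite limit $\omega h\gg m$, the two centers are separated in wavelength by $\gamma\lambda_e$, where $\lambda_e=2\pi/m$ \cite{ShiWang}. There $|\vq|\approx\omega$ and $\lambda'\approx h\lambda_e$, and \eqref{eq:width} becomes
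\begin{equation}
\delta\lambda'\approx\lambda_e\sin^2\frac\theta2\,\sqrt{\frac{2\omega_c}{m}} .
\end{equation}
The separation of the envelopes exceeds their width only if $\gamma>\sin^2(\theta/2)\sqrt{2\omega_c/m}$. At $B=1$~T this means $\gamma>2\times10^{-5}\sin^2(\theta/2)$, however good the detector is.

\subsection{Range of validity}\label{subsec:valid}
The line positions \eqref{eq:line} rely only on conservation laws and on the spectra of the external particles. The cross section \eqref{eq:main} is the leading term in $\alpha=e^2/(4\pi)$ at fixed $eB/m^2$, $\omega/m$, $\gamma$ and $\xi$. We have not calculated higher orders, and the following remarks about them are estimates, not bounds.

The Coulomb field of the electron equals $B$ at the radius $r_0=\sqrt{\alpha/(eB)}$, about $2$~nm at $1$~T. The exchange term is built up at distances of order $1/|\vq|$. Repeated exchange should therefore correct it by a relative amount of order $|\vq|r_0$, and we need $\alpha\vq^2\ll eB$. In the optical example after \eqref{eq:phase}, $\alpha\vq^2/(eB)<10^{-3}$ at all angles. For hard photons in laboratory fields the condition holds only at small angles.

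The linear terms in \eqref{eq:KN} are more delicate. They are smaller than the exchange amplitude by a factor of order $|\vq|/m$, so we expect them to dominate the change in intensity only for $\alpha m^2\ll eB\ll m^2$.

Finally, the enhancement found here is relative to the kinematic effects in Compton scattering. Propagation over a length $L$ produces a phase of order $\gamma\omega L$, which exceeds \eqref{eq:phase} at generic angles once $L\gg1/\omega_c$. We do not claim that scattering can improve the birefringence bound $\gamma\leqslant3\times10^{-22}$ quoted in Ref.~\cite{Lechner}.

\section{Conclusion}\label{sec:con}
We have derived the tree-level Compton cross section \eqref{eq:main} for nonlinear electrodynamics in a uniform magnetic field. With the couplings \eqref{eq:kBLST}, it gives the position and strength of every line in BLST theory, for arbitrary parameters, directions and polarizations. The wavelength shifts calculated previously locate the centers of the Gaussian envelopes \eqref{eq:profile}, whose widths and areas are now also known.

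Above the cyclotron frequency the nonlinearity acts mainly through photon exchange. In the perpendicular plane this produces the phase \eqref{eq:phase} and the corrections \eqref{eq:KN} to the Klein-Nishina formula, and both separate $\gamma$ from $T$. The regime $\alpha\vq^2\gtrsim eB$ remains open. There the field of the electron must be treated to all orders, including the ring on which the total field is null and the BLST Lagrangian is not analytic.

\appendix
\section{Signs of the frequencies}\label{app}
For a general constant background $(\vE,\vB)$, let $\ell_1$, $\ell_2$ and $\ell_3$ denote $\cL_{SS}$, $\cL_{PP}$ and $\cL_{SP}$ divided by $\cL_S>0$. The wave energy is positive when the matrices
\begin{subequations}
\begin{align}
\mathsf K_{ab}&=\delta_{ab}+\ell_1E_aE_b+\ell_2B_aB_b+\ell_3(E_aB_b+B_aE_b),\\
\mathsf P_{ab}&=\delta_{ab}-\ell_1B_aB_b-\ell_2E_aE_b+\ell_3(E_aB_b+B_aE_b)
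\end{align}
\end{subequations}
are positive definite \cite{Neves2021,ShiWang}. Put $\Sigma=\vE^2+\vB^2$ and $\Delta=\ell_1\ell_2-\ell_3^2$. The dispersion relations in Eqs.~(12) and (13) of Ref.~\cite{ShiWang} can be written as
\begin{equation}\label{eq:DRgen}
\omega^2-2d_i\,\omega\,\vk\cdot\vE\times\vB=\vk^2-d_i\left[(\vE\times\vk)^2+(\vB\times\vk)^2\right],
\end{equation}
where $d_1$ and $d_2$ are the roots of $(\det\mathsf K)\,d^2-(\ell_1+\ell_2+\Delta\Sigma)\,d+\Delta=0$. These roots are real, because the discriminant equals $(\ell_1-\ell_2-2\Delta S)^2+4(\ell_3-\Delta P)^2$. To ensure that each mode has a frequency of each sign, Ref.~\cite{ShiWang} assumes its Eq.~(14), which is equivalent to $d_i\Sigma\leqslant1$. It considers a proof of this condition from positivity of the energy unlikely. Here is such a proof.

The two determinants are
\begin{subequations}
\begin{align}
\det\mathsf K&=1+\ell_1\vE^2+\ell_2\vB^2+2\ell_3P+\Delta(\vE\times\vB)^2,\\
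\det\mathsf P&=1-\ell_1\vB^2-\ell_2\vE^2+2\ell_3P+\Delta(\vE\times\vB)^2 .
\end{align}
\end{subequations}
Using the sum and product of the roots, we find
\begin{equation}\label{eq:id}
(1-d_1\Sigma)(1-d_2\Sigma)\det\mathsf K=\det\mathsf K-(\ell_1+\ell_2)\Sigma=\det\mathsf P .
\end{equation}
Now multiply $\ell_1$, $\ell_2$ and $\ell_3$ by $\tau\in[0,1]$. Both matrices stay positive definite, since they become convex combinations of the identity and the original matrices. The factors $1-d_i\Sigma$ are real and continuous in $\tau$, and they equal $1$ at $\tau=0$. By \eqref{eq:id} they never vanish. Hence $d_i\Sigma<1$ at $\tau=1$. The right side of \eqref{eq:DRgen} is then positive for every $\vk\neq0$, so its two roots $\omega$ have opposite signs.

\end{document}
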